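\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\title[Regularizing effect without homogeneity]{Regularizing effect of evolution equations without homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\td{\mathrm{d}}
\newcommand\D{\mathsf{D}}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\mean[1]{\langle#1\rangle}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
We prove that H\"older continuous solutions of autonomous diffusion equations of $p$-Laplace type are Lipschitz continuous in time. The operator may be local or nonlocal, need not be homogeneous or a subdifferential, and may have measurable coefficients and non-standard growth. For such operators of Leray--Lions type with $p$-growth on $\R^d$, we deduce the B\'enilan--Crandall estimate in $L^\infty$ for all $p>1$. If $p>2d/(d+1)$, we obtain a pointwise bound on the time derivative, which gives that estimate in every $L^r$ and shows that mild solutions in $L^1$ are strong. At $p=2d/(d+1)$ the $L^1$-estimate can fail. We also show that local solutions of the fractional $p$-Laplace flow are Lipschitz continuous in time for all $0<s<1$ and $1<p<\infty$.
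\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

B\'enilan and Crandall~\cite{BC81} discovered that a scaling symmetry forces regularity in time. If $A$ is $m$-accretive in a Banach space $X$ and homogeneous of order $\alpha>0$, $\alpha\neq1$, then the mild solution of
\begin{equation}\label{eq:cauchy}
  \frac{\td u}{\td t}+Au\ni0,\qquad u(0)=u_0,
\end{equation}
satisfies, with $C=2/\abs{\alpha-1}$,
\begin{equation}\label{eq:BC}
  \limsup_{h\to0+}\frac{\norm{u(t+h)-u(t)}_X}{h}\le C\,\frac{\norm{u_0}_X}{t}
  \qquad\text{for every $t>0$.}
\end{equation}
For completely accretive operators~\cite{BC91}, this holds in all the spaces $L^r$, $1\le r\le\infty$, and mild solutions in $L^1$ are strong. Hauer and Maz\'on~\cite{HM} reached the order $\alpha=0$, and asked whether differentiability survives when the homogeneity is destroyed by a Lipschitz perturbation. Such perturbations were studied further by Hauer~\cite{Ha}.

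These proofs compare $u$ with a rescaled copy of itself. So they need the principal part of $A$ to be exactly homogeneous, and they give no information on local solutions. Without homogeneity, \eqref{eq:BC} is classical for subdifferentials in a Hilbert space~\cite{Br}, and for certain equations $u_t+L\varphi(u)=0$ with $L$ linear~\cite{CP}.\medskip

Our purpose is to remove both restrictions for diffusion operators of $p$-Laplace type, in particular in the endpoint spaces $L^1$ and $L^\infty$. The two main examples are the Leray--Lions operator
\begin{equation}\label{eq:LL}
  Au=-\dv a(x,\nabla u),
\end{equation}
where $a$ is only measurable in $x$ and obeys the same monotonicity and continuity inequalities as $\abs{\xi}^{p-2}\xi$, and the fractional $p$-Laplacian
\begin{equation}\label{eq:frac}
  (-\Delta_p)^su(x)=\mathrm{PV}\int_{\R^d}
  \frac{\abs{u(x)-u(y)}^{p-2}(u(x)-u(y))}{\abs{x-y}^{d+sp}}\,\td y .
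\end{equation}
Our main result (Theorem~\ref{thm:main}) concerns a class containing both. It states that \emph{every H\"older continuous local solution is Lipschitz continuous in time}, however small its H\"older exponent is. Thus almost every time slice solves an elliptic equation with bounded right-hand side.

In Section~\ref{sec:LL}, we conclude that $\partial_tu$ is locally bounded for every locally bounded weak solution of the equation governed by~\eqref{eq:LL}, and that~\eqref{eq:BC} holds in $L^\infty$. For $p=2$, the difference quotients in time solve a uniformly parabolic linear equation, and the De~Giorgi--Nash--Moser theory applies to them. For $p\ne2$, the coefficients of that linear equation behave like $\abs{\nabla u}^{p-2}$, and $\nabla u$ may both vanish and be unbounded. For the $p$-Laplacian itself, Lindqvist~\cite{Lq1,Lq2} proved local integrability of $\partial_tu$, and Lee, Lian, Yun and Zhang~\cite{LLYZ} proved its boundedness for $p>2$. They use the Bernstein technique and a gradient bound, neither of which is available for measurable coefficients.

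In Section~\ref{sec:semigroup}, we turn to the semigroup generated by~\eqref{eq:LL} on $\R^d$. If $p>2d/(d+1)$, then nonnegative solutions satisfy
\begin{equation}\label{eq:intro-pointwise}
  \abs{\partial_tu(x,t)}\le C\,\frac{u(x,2t)}{t},
\end{equation}
and there is a corresponding bound for solutions of any sign (Theorem~\ref{thm:pointwise}). Hence \eqref{eq:BC} holds in every $L^r$, and mild solutions in $L^1$ are strong. The range of $p$ in~\eqref{eq:intro-pointwise} is optimal. Moreover, at $p=2d/(d+1)$ we construct an operator for which~\eqref{eq:BC} fails in $L^1$ (Theorem~\ref{thm:counter}). This threshold is invisible for homogeneous operators.

In Section~\ref{sec:application}, we treat the flow of~\eqref{eq:frac} and the double phase flow. For the former, Liao~\cite{Li} proved H\"older continuity, and explicit H\"older exponents were found in~\cite{BLS,GLT}. Jesus, Sobral and Urbano~\cite{JSU} obtained Lipschitz continuity in time for $p>2$ and $\frac1{1-s}<p<\frac2{1-s}$. Giovagnoli, Jesus and Silvestre~\cite{GJS} improved this to continuous differentiability, and included $p=\frac1{1-s}$. Theorem~\ref{thm:frac} gives Lipschitz continuity in time for all $s$ and $p$, including the ranges $p<2$ and $sp>p-1$ left open by these works. It requires only a bounded tail, and under that hypothesis it is optimal.\medskip

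The proof of Theorem~\ref{thm:main} passes from time increments of length $2h$ to increments of length $h$, with a summable loss. If the difference quotient of step $2h$ is at most $k$, then the quotient of step $h$ cannot exceed $k$ at the same point at both times $t$ and $t-h$. We build a Lyapunov functional which turns this forced oscillation into exponential decay, at a rate of almost $1/h$. The decay is so fast that any H\"older modulus converts it into a pointwise bound. Three familiar devices enter: the shifted $N$-functions of Diening and Ettwein~\cite{DE}, exponential weights as in Davies' method~\cite{Da}, and small corrections to a Lyapunov functional, as in hypocoercivity~\cite{Vi}. The method does not reach $p=1$; see Remark~\ref{rem:open}.

\section{Main results}\label{sec:main}

Let $B_R\subseteq\R^d$ be the ball of radius $R$ about the origin, and $Q_R=B_R\times(-R,0]$. We treat a local and a nonlocal setting together.
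\begin{enumerate}
\item[(L)] $Z_R=B_R$, $\nu$ is the Lebesgue measure, $n=d$, and $\D\varphi=\nabla\varphi$ for $\varphi\in W^{1,1}$.
\item[(N)] $Z_R=B_R\times B_R$, $\td\nu=\abs{x-y}^{-d}\,\td x\,\td y$, $n=1$, and, for a fixed $s\in(0,1)$,
\[
  \D\varphi(x,y)=\frac{\varphi(x)-\varphi(y)}{\abs{x-y}^{s}} .
\]
\end{enumerate}
Fix $1<p\le q<\infty$ and $\Lambda\ge1$. Let $g:Z_2\times[0,\infty)\to[0,\infty)$ be a Carath\'eodory function such that $\Lambda^{-1}\le g(z,1)\le\Lambda$, the function $r^{1-p}g(z,r)$ is nondecreasing in $r>0$, and $r^{1-q}g(z,r)$ is nonincreasing. Put $G(z,r)=r\,g(z,r)$. We often omit the variable $z$. The function $G$ is doubling, it is comparable to the convex function $\int_0^rg$, and
\begin{equation}\label{eq:G}
  G(r)\le\Lambda(r^p+r^q),\qquad g(r)\,r'\le G(r)+G(r').
\end{equation}

\begin{definition}\label{def:elliptic}
A Carath\'eodory map $a:Z_2\times\R^n\to\R^n$ with $a(z,0)=0$ is \emph{elliptic with growth $g$} if, for almost every $z$ and all $\xi\ne\eta$,
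\begin{equation}\label{eq:structure}
\begin{split}
  (a(z,\xi)-a(z,\eta))\cdot(\xi-\eta)&\ge\Lambda^{-1}\,
  \frac{g(z,\abs\xi+\abs\eta)}{\abs\xi+\abs\eta}\,\abs{\xi-\eta}^2,\\
  \abs{a(z,\xi)-a(z,\eta)}&\le\Lambda\,
  \frac{g(z,\abs\xi+\abs\eta)}{\abs\xi+\abs\eta}\,\abs{\xi-\eta}.
\end{split}
\end{equation}
\end{definition}

For $g=r^{p-1}$, these are the usual conditions on an operator of $p$-Laplace type. Variable exponents, Orlicz growth and double phase growth are also included. We set
\[
  \theta=\min\{1,p-1\},\qquad m=\max\{q-1,1/\theta\}.
\]
Since $g(r)/r^\theta$ is nondecreasing, \eqref{eq:structure} gives
\begin{equation}\label{eq:a-holder}
  \abs{a(\xi)-a(\eta)}\le\Lambda\,g(M)\,M^{-\theta}\abs{\xi-\eta}^\theta
  \qquad\text{if $\abs\xi+\abs\eta\le M$.}
\end{equation}

\begin{definition}\label{def:solution}
Let $f\in L^\infty(Q_1)$. A bounded continuous function $u$ on $Q_2$ with $G(\abs{\D u})$ integrable on $Z_2\times(-2,0)$ is a \emph{weak solution} of
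\begin{equation}\label{eq:pde}
  \partial_tu+\D^*a(\cdot,\D u)=f\qquad\text{in $Q_1$}
\end{equation}
if
\begin{equation}\label{eq:weak}
  \int_{B_1}(u(t_2)-u(t_1))\varphi\,\td x
  +\int_{t_1}^{t_2}\!\!\int_{Z_2}a(z,\D u)\cdot\D\varphi\,\td\nu\,\td t
  =\int_{t_1}^{t_2}\!\!\int_{B_1}f\varphi\,\td x\,\td t
\end{equation}
for all $-1<t_1<t_2\le0$ and all bounded $\varphi$ with compact support in $B_1$ and $\int_{Z_2}G(\abs{\D\varphi})\,\td\nu<\infty$.
\end{definition}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $a$ be elliptic with growth $g$, let $0<\gamma\le1$ and $H\ge1$. Let $u$ be a weak solution of~\eqref{eq:pde} satisfying
\begin{equation}\label{eq:hyp-u}
\begin{gathered}
  \abs u\le H,\qquad\abs{u(x,t)-u(y,t')}\le H(\abs{x-y}+\abs{t-t'})^\gamma\quad\text{in $Q_2$,}\\
  \int_{-2}^0\int_{Z_2}G(\abs{\D u})\,\td\nu\,\td t\le H .
\end{gathered}
\end{equation}
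Suppose that $f=f_1+f_2$ with measurable functions $f_1$, $f_2$ bounded by $H$, and
\begin{equation}\label{eq:hyp-f}
  \abs{f_1(x,t)-f_1(x,t')}\le H\abs{t-t'}^\gamma,\qquad
  \abs{f_2(x,t)-f_2(y,t)}\le H\abs{x-y}^\gamma
\end{equation}
in $Q_1$. Then
\[
  \abs{u(x,t)-u(x,t')}\le C\,\abs{t-t'}\qquad\text{for all $(x,t),(x,t')\in Q_{1/2}$,}
\]
where $C$ depends only on $d,p,q,\Lambda,\gamma,H$ and, in case \textup{(N)}, on $s$.
\end{theorem}

\begin{remark}
Boundedness of $f$ alone does not suffice, even for the heat equation. This is shown by $u=(t+\abs x^2/2d)\log(\abs x^4+t^2)$.
\end{remark}

In the rest of this section, the hypotheses of Theorem~\ref{thm:main} are in force. The letters $c$ and $C$ denote positive constants depending only on the parameters listed there, which we call the \emph{data}. We begin with some algebraic inequalities.

\begin{lemma}\label{lem:shift}
Fix $z$, $\xi\in\R^n$ and $0<\omega\le1$. Put $\phi(0)=0$ and
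\[
  \phi(r)=\frac{g(\abs\xi+\omega r)}{\abs\xi+\omega r}\,r,\qquad\Psi(r)=r\,\phi(r).
\]
Then $\phi$ is increasing, and the following statements hold.
\begin{enumerate}[(1)]
\item If $(X,b)=\omega^{-1}(\xi-\eta,\,a(\xi)-a(\eta))$ for some $\eta$, or if $(X,b)=(\xi,a(\xi))$, then $\abs b\le C\phi(\abs X)$ and $b\cdot X\ge c\,\Psi(\abs X)$.
\item For $r,r'\ge0$ and $0<\varepsilon\le1$,
\[
  \phi(r)\,r'+\phi(r')\,r\le2\varepsilon\,\Psi(r)+2\varepsilon^{-m}\,\Psi(r').
\]
\item For $L\ge0$, one has $\Psi(L)\le\Psi(\abs\xi)+C\omega^{\theta-1}G(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $\abs\xi+\abs\eta$ and $\abs\xi+\abs{\xi-\eta}$ differ at most by a factor $2$, and so do $\abs\xi$ and $(1+\omega)\abs\xi$. Hence (1) follows from~\eqref{eq:structure}.

Almost everywhere, $r\phi'(r)/\phi(r)$ is a convex combination of $1$ and a number in $[p-1,q-1]$. So it lies in $[1/m,m]$. Thus $\phi$ is increasing, and $\varepsilon^m\phi(r)\le\phi(\varepsilon r)\le\varepsilon^{1/m}\phi(r)$. It follows that $\phi(r)r'$ is at most $\varepsilon\Psi(r)$ if $r'\le\varepsilon r$, and at most $\varepsilon^{-m}\Psi(r')$ otherwise. Likewise, $\phi(r')r$ is at most $\varepsilon\Psi(r)$ if $r'\le\varepsilon^mr$, and at most $\varepsilon^{-m}\Psi(r')$ otherwise. This proves~(2).

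In (3) we may assume $L>\abs\xi$. Then $\rho=\abs\xi+\omega L$ lies in $[\omega L,2L]$, and
\[
  \Psi(L)=L^2\,\frac{g(\rho)}{\rho^\theta}\,\rho^{\theta-1}
  \le L^2\,\frac{g(2L)}{(2L)^\theta}\,(\omega L)^{\theta-1}\le C\omega^{\theta-1}G(L).\qedhere
\]
\end{proof}

Next, we set
\[
  v(x,t)=u(x,t)-\int_{-1}^tf_2(x,t')\,\td t',\qquad
  \Delta_\sigma v(x,t)=v(x,t)-v(x,t-\sigma).
\]
The core of the proof is the following halving property.

\begin{proposition}\label{prop:halving}
There are $N\ge2$ and $\lambda_0\ge16$, depending only on the data, with the following property. Let $\lambda\ge\lambda_0$, $h=\lambda^{-N}$, $h\le\omega\le1$ and $\frac12\le R\le\frac34$. If
\begin{equation}\label{eq:halving-hyp}
  \abs{\Delta_{2h}v}\le2\omega\quad\text{and}\quad
  \abs{\Delta_\sigma v}\le6\omega\ \text{ for all $\sigma\in[0,2h]$}\qquad\text{in $Q_R$,}
\end{equation}
then $\abs{\Delta_hv}\le(1+\lambda^{-1/2})\,\omega$ in $Q_{R-4/\lambda}$.
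\end{proposition}

We first show how the theorem follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h_j=2^{-j}h_0$ and $\varepsilon_j=h_j^{1/(2N)}$. We choose $h_0\le\lambda_0^{-N}$ so small that $5\sum_j\varepsilon_j\le\frac14$ and $H(2h_0)^\gamma+2Hh_0\le1$. Define
\[
  k_0=1/h_0,\quad k_{j+1}=(1+\varepsilon_j)k_j,\qquad
  R_0=\tfrac34,\quad R_{j+1}=R_j-5\varepsilon_j .
\]
Then $R_j\ge\frac12$, $k_j\le2k_0$ and $1\le k_j\le1/h_j$. We claim that
\begin{equation}\label{eq:induction}
  \abs{\Delta_\sigma v}\le k_j\,\sigma\quad\text{in $Q_{R_j}$}\qquad\text{for all $\sigma\in[h_j,2h_j]$.}
\end{equation}
For $j=0$, this holds because $\abs{\Delta_\sigma v}\le1$. Assume it for some $j$, and let $h\in[h_j/2,h_j]$, $\omega=k_jh$ and $R=R_j-h_j$. If $h_j\le\sigma\le2h$, then $\abs{\Delta_\sigma v}\le2\omega$ in $Q_R$. If $0\le\sigma<h_j$, then in $Q_R$,
\[
  \abs{\Delta_\sigma v(x,t)}=\abs{\Delta_{\sigma+h_j}v(x,t)-\Delta_{h_j}v(x,t-\sigma)}\le3k_jh_j\le6\omega .
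\]
So Proposition~\ref{prop:halving} applies with $\lambda=h^{-1/N}\ge\varepsilon_j^{-2}$. Since $h_j+4/\lambda\le5\varepsilon_j$, it yields~\eqref{eq:induction} for $j+1$.

Therefore $\abs{\Delta_\sigma v}\le2k_0\sigma$ in $Q_{1/2}$ for all $0<\sigma\le2h_0$. Since $\abs{f_2}\le H$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:halving}]
The function $-u$ solves an equation of the same kind, with $-a(z,-\xi)$ and $-f$. So it suffices to bound $\Delta_hv$ from above. Put
\[
  \delta=\lambda^{-2m},\qquad\ell=(\delta\lambda^{-3})^{1/\gamma},\qquad\kappa=(2m+3)(1+1/\gamma),
\]
so that $\lambda^3/(\delta\ell)=\lambda^\kappa$. We fix $N$ by $\gamma\theta N=d+\kappa q+2m+3$. Then
\begin{equation}\label{eq:N}
  \lambda^{d+\kappa q}\,h^{\gamma\theta}=\delta\lambda^{-3}.
\end{equation}
Throughout, $\lambda$ is assumed to be large in terms of the data. We write $\xi=\D u$ and $\mathbf a=a(\cdot,\xi)$, and $\mean\cdot$ denotes the mean value over $\sigma\in(0,2h)$.\smallskip

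\emph{Step 1. Localization.} For test functions supported in $B_{R-1/\lambda}$, identity~\eqref{eq:weak} holds with $Z_R$ in place of $Z_2$ and with $F=f+f_3$ in place of $f$. Here $f_3=0$ in case (L), while in case (N),
\[
  f_3(x,t)=\int_{B_2\setminus B_R}\frac{\mathbf a(y,x,t)-\mathbf a(x,y,t)}{\abs{x-y}^{d+s}}\,\td y
  \qquad\text{for $x\in B_{R-1/\lambda}$,}
\]
and $f_3=0$ elsewhere. In this integral $\abs{x-y}\ge1/\lambda$, so $\abs\xi\le2H\lambda$ and $\abs{\Delta_\sigma\xi}\le C\lambda h^\gamma$ for $\sigma\le2h$. By~\eqref{eq:a-holder},
\begin{equation}\label{eq:f3}
  \abs{f_3}\le C\lambda^{d+q},\qquad\abs{\Delta_\sigma f_3}\le C\lambda^{d+q}h^{\gamma\theta}.
\end{equation}
All equations below are understood in this localized sense.\smallskip

\emph{Step 2. The increments.} Let $\tilde f$ be the mollification of $f_2$ in $x$ at scale $\ell$. On $B_R$ it has the same H\"older bound as $f_2$, and $\abs{\tilde f-f_2}\le H\delta\lambda^{-3}$, $\abs{\nabla\tilde f}\le C/\ell$. For $0\le\sigma\le2h$, define
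\[
  w_\sigma=\frac1\omega\Big(\Delta_\sigma u-\int_{t-\sigma}^t\tilde f\,\td t'\Big),\qquad
  X_\sigma=\frac{\Delta_\sigma\xi}\omega,\qquad b_\sigma=\frac{\Delta_\sigma\mathbf a}\omega .
\]
Since $h\le\omega$, we have in $Q_R$
\begin{equation}\label{eq:w-v}
  \abs{w_\sigma-\omega^{-1}\Delta_\sigma v}\le2H\lambda^{-3},\qquad\abs{w_\sigma}\le7 .
\end{equation}
Further, $\partial_tw_\sigma+\D^*b_\sigma=F_\sigma$ with $F_\sigma=\omega^{-1}\Delta_\sigma(f_1+f_3+f_2-\tilde f)$. By~\eqref{eq:hyp-f}, \eqref{eq:N} and~\eqref{eq:f3},
\begin{equation}\label{eq:sources}
  \abs F+\abs{F_\sigma}\le\frac{C\delta}{\lambda^3h}.
\end{equation}
We also need the time average
\[
  \bar w=\frac1h\int_{t-h}^tw_h\,\td t'=\frac1h\int_0^h(w_{\sigma+h}-w_\sigma)\,\td\sigma .
\]
It satisfies $\abs{\bar w}\le14$ and, by~\eqref{eq:halving-hyp} and~\eqref{eq:w-v},
\begin{equation}\label{eq:drift}
  h\,\partial_t\bar w=2w_h-w_{2h}\ge2(w_h-1)-2H\lambda^{-3}.
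\end{equation}

Choose a Lipschitz function $\psi(x)\ge0$ with $\psi=0$ on $B_{R-3/\lambda}$, $\psi=8\lambda$ outside $B_{R-2/\lambda}$, and $\abs{\nabla\psi}\le8\lambda^2$. Set
\[
  \zeta=\lambda(w_h-1)-1-\psi\qquad\text{in $Q_R$.}
\]
Then $\zeta\le6\lambda$, and $\zeta\le-2\lambda$ outside $B_{R-2/\lambda}$. Let $\varrho=1$ in case (L) and $\varrho=\abs{x-y}^{1-s}$ in case (N), and put $\mu=\lambda\varrho/\ell$. The gradient bounds for $\tilde f$ and $\psi$ give, on $Z_R$,
\begin{equation}\label{eq:errors}
  \abs{\D w_\sigma-X_\sigma}+\abs{\D\zeta-\lambda X_h}\le C\mu,\qquad
  \abs{\D\bar w}\le2\mean{\abs{X_\sigma}}+C\mu .
\end{equation}

\emph{Step 3. The Lyapunov functional.} Fix a nonnegative $\beta\in C^\infty(\R)$ which vanishes on $(-\infty,-1]$ and equals the exponential function on $[0,\infty)$. Put
\[
  P_\sigma=1+\delta\,(w_\sigma^2+u^2-\bar w),\qquad
  \mathcal L(t)=\int_{B_R}\beta(\zeta)\,\mean{P_\sigma}\,\td x\quad\text{for $-R<t\le0$.}
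\]
For large $\lambda$ we have $\frac12\le P_\sigma\le2$. For fixed $\sigma$, the product $\beta(\zeta)P_\sigma$ is a smooth function $\Phi$ of $V=(\zeta,w_\sigma,u,\bar w)$. For every smooth $\Theta$,
\begin{equation}\label{eq:chain}
  \D\Theta(V)=\int_0^1\sum_j\partial_j\Theta(V^\tau)\,\D V_j\,\td\tau,
\end{equation}
where $V^\tau=V$ in case (L) and $V^\tau=\tau V(x)+(1-\tau)V(y)$ in case (N). We test the equation for $V_i$ with $\partial_i\Phi(V)$, which vanishes outside $B_{R-2/\lambda}$, then sum over $i$ and average over $\sigma$. This shows that $\mathcal L$ is absolutely continuous, with
\begin{equation}\label{eq:identity}
  \mathcal L'=\int_{B_R}\mean{S_\sigma}\,\td x-\int_{Z_R}\int_0^1\mean{I_\sigma}\,\td\tau\,\td\nu,
\end{equation}
where
\begin{align*}
  S_\sigma&=\lambda\beta'(\zeta)P_\sigma F_h+\delta\beta(\zeta)\,(2w_\sigma F_\sigma+2uF-\partial_t\bar w),\\
  I_\sigma&=\lambda\beta''(\zeta)P_\sigma\,b_h\cdot\D\zeta
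   +2\delta\beta(\zeta)\,(b_\sigma\cdot\D w_\sigma+\mathbf a\cdot\xi)\\
   &\quad+\delta\beta'(\zeta)\Big[\lambda b_h\cdot(2w_\sigma\D w_\sigma+2u\xi-\D\bar w)
   +2(w_\sigma b_\sigma+u\,\mathbf a)\cdot\D\zeta\Big].
\end{align*}
In $I_\sigma$, the undifferentiated quantities $\zeta,w_\sigma,u,P_\sigma$ are evaluated at $V^\tau$. They obey the same bounds as before.

To justify~\eqref{eq:identity}, use the Steklov averages $[V]_\varepsilon=\frac1\varepsilon\int_{t-\varepsilon}^tV\,\td t'$. They are $C^1$ in time, and $\partial_i\Phi([V]_\varepsilon)$ is an admissible test function by Jensen's inequality and~\eqref{eq:chain}. This gives the averaged form of the identity, integrated in time. As $\varepsilon\to0$, all integrands converge almost everywhere. Those over $B_R$ are bounded. By~\eqref{eq:G}, those over $Z_R$ are dominated by the Steklov averages of a fixed integrable function, and these converge in $L^1$. So we may pass to the limit.\smallskip

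\emph{Step 4. The gain.} Where $\zeta\ge0$, we have $w_h\ge1+1/\lambda$ and $\beta=\beta'=e^\zeta$. There, \eqref{eq:sources} and~\eqref{eq:drift} give
\[
  S_\sigma\le\frac\delta h\Big(\frac C{\lambda^2}-\frac2\lambda\Big)\beta(\zeta)
  \le-\frac\delta{\lambda h}\,\beta(\zeta).
\]
Where $\zeta<0$, both $\beta$ and $\beta'$ are bounded and $\abs{S_\sigma}\le C/h$. Hence
\begin{equation}\label{eq:gain}
  \int_{B_R}\mean{S_\sigma}\,\td x\le-\frac\delta{\lambda h}\int_{B_R}\beta(\zeta)\,\td x+\frac Ch .
\end{equation}

\emph{Step 5. The diffusion terms.} Fix $(z,t,\tau)$, and let $\phi,\Psi$ be the functions of Lemma~\ref{lem:shift} for $\xi=\D u(z,t)$. Part (1) of that lemma applies to $(X_\sigma,b_\sigma)$ for every $\sigma$, and to $(\xi,\mathbf a)$. Put
\[
  E_0=\Psi(\abs{X_h}),\qquad E_1=\mean{\Psi(\abs{X_\sigma})}+\Psi(\abs\xi),\qquad
  L=\lambda^2\mu/\delta=\lambda^\kappa\varrho .
\]
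Note that the first component $\zeta^\tau$ of $V^\tau$ does not depend on $\sigma$.

Suppose first that $\zeta^\tau\ge0$, so that $\beta=\beta'=\beta''=e^{\zeta^\tau}$. After inserting~\eqref{eq:errors}, the terms of $e^{-\zeta^\tau}\mean{I_\sigma}$ fall into three groups.
\begin{itemize}
\item The diagonal terms satisfy
\[
  \lambda^2\mean{P_\sigma}\,b_h\cdot X_h+2\delta\big(\mean{b_\sigma\cdot X_\sigma}+\mathbf a\cdot\xi\big)
  \ge c\,(\lambda^2E_0+\delta E_1).
\]
\item The mixed terms are bounded by means of
\[
  C\lambda\delta\,\big[\phi(\abs{X_h})\,Y+\phi(Y)\abs{X_h}\big],\qquad Y\in\{\abs{X_\sigma},\abs\xi\}.
\]
By Lemma~\ref{lem:shift}(2) with $\varepsilon=\lambda^{-2}$, and since $\delta\varepsilon^{-m}=1$, their total is at most $C\lambda^{-1}(\lambda^2E_0+\delta E_1)$.
\item The terms containing $\mu$ are bounded by means of
\[
  C\lambda\mu\,\phi(Y)=\frac{C\delta}\lambda\,L\,\phi(Y)\le\frac{C\delta}\lambda\big(\Psi(Y)+\Psi(L)\big),
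  \qquad Y\in\{\abs{X_h},\abs{X_\sigma},\abs\xi\}.
\]
By Lemma~\ref{lem:shift}(3) and $\omega\ge h$, their total is at most
\[
  C\delta\lambda^{-1}\big(E_0+E_1+h^{\theta-1}G(L)\big).
\]
\end{itemize}
For large $\lambda$, the first group absorbs all multiples of $E_0$ and $E_1$ in the other two. Thus
\[
  \mean{I_\sigma}\ge-e^{\zeta^\tau}h^{\theta-1}G(L)
  \ge-\Lambda\,h^{\theta-1}\lambda^{\kappa q}\,(\varrho^p+\varrho^q)\,e^{\zeta^\tau}.
\]
In case (L), $e^{\zeta^\tau}=\beta(\zeta)$. In case (N), $e^{\zeta^\tau}\le\beta(\zeta(x))+\beta(\zeta(y))$ and $\int_{B_R}(\varrho^p+\varrho^q)\abs{x-y}^{-d}\,\td y\le C$. In both cases, \eqref{eq:N} yields
\begin{equation}\label{eq:loss}
  -\iint_{\{\zeta^\tau\ge0\}}\mean{I_\sigma}\,\td\tau\,\td\nu
  \le\frac{C\delta}{\lambda^3h}\int_{B_R}\beta(\zeta)\,\td x .
\end{equation}

Now suppose that $\zeta^\tau<0$. Then $\beta,\beta',\beta''$ are bounded. From~\eqref{eq:errors}, $\mu\le L$ and $\phi(r)r'\le\Psi(r)+\Psi(r')$, we get
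\[
  \abs{\mean{I_\sigma}}\le C\lambda^2\big(E_0+E_1+\Psi(L)\big)\le Ch^{-1}\big(E_0+E_1+h^{-1}G(L)\big).
\]
Here $\Psi(\abs{X_\sigma})\le Ch^{-2}\big(G(\abs{\xi(t)})+G(\abs{\xi(t-\sigma)})\big)$ and $\Psi(\abs\xi)\le CG(\abs\xi)$. Moreover, $\int_{Z_R}G(L)\,\td\nu\le C\lambda^{\kappa q}\le C/h$. By the energy bound in~\eqref{eq:hyp-u},
\begin{equation}\label{eq:remainder}
  \int_{-R}^0\iint_{\{\zeta^\tau<0\}}\abs{\mean{I_\sigma}}\,\td\tau\,\td\nu\,\td t\le Ch^{-3}.
\end{equation}

\emph{Step 6. Conclusion.} We have $\mathcal L\le2\int\beta(\zeta)\,\td x$, and $\delta/(\lambda h)\ge4\lambda^3$ by~\eqref{eq:N}. So \eqref{eq:identity}--\eqref{eq:remainder} give
\[
  \mathcal L'\le-\lambda^3\mathcal L+\mathcal R,\qquad\text{where $\mathcal R\ge0$ and }\int_{-R}^0\mathcal R\,\td t\le Ch^{-3}.
\]
Also $\mathcal L\le Ce^{6\lambda}$ at all times. Integrating over a time interval of length $1/\lambda$, we find
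\[
  \mathcal L(t)\le Ce^{6\lambda-\lambda^2}+Ch^{-3}\le Ch^{-3}\qquad\text{for $-R+2/\lambda\le t\le0$.}
\]
Let $(x_0,t)\in Q_{R-4/\lambda}$. On the ball of radius $h^{2/\gamma}$ about $x_0$, we have $\psi=0$. On this ball, the H\"older bounds for $u$ and $\tilde f$ give
\[
  \abs{\zeta(x,t)-\zeta(x_0,t)}\le C\lambda h^2/\omega\le1 .
\]
Hence either $\zeta(x_0,t)\le1$, or
\[
  c\,h^{2d/\gamma}\,e^{\zeta(x_0,t)}\le\mathcal L(t)\le Ch^{-3}.
\]
In both cases $\zeta(x_0,t)\le C\log\lambda$, so $w_h(x_0,t)\le1+C\lambda^{-1}\log\lambda$. By~\eqref{eq:w-v}, we conclude that $\Delta_hv(x_0,t)\le(1+\lambda^{-1/2})\omega$ for large $\lambda$.
\end{proof}

\begin{remark}\label{rem:test}
The only test functions used above are smooth functions of time averages of $u$ and of functions that are Lipschitz in $x$. So in case (L), if $\nabla u\in L^q(Q_2)$, it suffices to assume~\eqref{eq:weak} for bounded, compactly supported $\varphi\in W^{1,q}$.
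\end{remark}

\section{Leray--Lions operators with measurable coefficients}\label{sec:LL}

In this section and the next, $1<p<\infty$, $\Sigma\subseteq\R^d$ is open, and $a:\Sigma\times\R^d\to\R^d$ is elliptic with growth $g=r^{p-1}$. Constants depend only on $d$, $p$ and $\Lambda$. A \emph{weak solution} of
\begin{equation}\label{eq:LL-pde}
  \partial_tu-\dv a(x,\nabla u)=f\qquad\text{in $\Sigma\times(0,T]$}
\end{equation}
is a distributional solution in $C_{loc}((0,T];L^2_{loc}(\Sigma))\cap L^p_{loc}((0,T];W^{1,p}_{loc}(\Sigma))$.

We use the following classical facts; see \cite[Chapters~II--IV]{DiB} and, for $p=2$, \cite{AS}. If $u$ and $f$ are locally bounded, then $u$ is locally H\"older continuous. If $u$ is a weak solution in $Q_4$ with $f=0$ and $\abs u\le1$, then \eqref{eq:hyp-u} holds with $\gamma$ and $H$ depending only on $d,p,\Lambda$.

\begin{theorem}\label{thm:local}
Let $u$ be a locally bounded weak solution of~\eqref{eq:LL-pde}, where $f$ is locally a sum of two bounded functions as in~\eqref{eq:hyp-f}. Then $\partial_tu$ is locally bounded. If $f=0$ and $\abs u\le M$ in $B_\rho(x_0)\times(t_0-\tau,t_0]\subseteq\Sigma\times(0,T]$, then
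\begin{equation}\label{eq:local}
  \frac{\abs{u(x_0,t_0)-u(x_0,t_0-h)}}h\le C\Big(\frac M\tau+\frac{M^{p-1}}{\rho^p}\Big)
  \qquad\text{for $0<h<\tau$.}
\end{equation}
\end{theorem}

\begin{proof}
The first claim follows from Theorem~\ref{thm:main}, after mapping a small cylinder onto $Q_2$. For the second, let $M>0$ and put
\[
  \tau'=\min\{\tau/4,\;M^{2-p}(\rho/4)^p\},\qquad\rho'=(M^{p-2}\tau')^{1/p}\le\rho/4 .
\]
The function $M^{-1}u(x_0+\rho'x,t_0+\tau't)$ is bounded by $1$ in $Q_4$. It solves~\eqref{eq:LL-pde} there with $f=0$ and with the field $(\rho'/M)^{p-1}a(x_0+\rho'x,M\xi/\rho')$, which satisfies~\eqref{eq:structure} with the same $\Lambda$. By Theorem~\ref{thm:main}, the left-hand side of~\eqref{eq:local} is at most $CM/\tau'$ if $h<\tau'/2$. For larger $h$, this bound is trivial.
\end{proof}

The first claim covers the perturbations $f=-f_0(x,u)$ considered in~\cite{HM}, where $f_0(x,0)=0$ and $f_0$ is measurable in $x$ and uniformly Lipschitz in $u$. Indeed, such an $f$ is locally bounded, and then it inherits H\"older continuity in time from $u$.

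Letting $\rho\to\infty$ in~\eqref{eq:local}, we obtain the B\'enilan--Crandall estimate in $L^\infty$.

\begin{corollary}\label{cor:Linfty}
Let $1<p<\infty$. Every bounded weak solution of~\eqref{eq:LL-pde} in $\R^d\times(0,T]$ with $f=0$ satisfies $\norm{\partial_tu(t)}_\infty\le C\norm u_\infty/t$ for a.e. $t\in(0,T)$.
\end{corollary}

\section{Completely accretive operators without homogeneity}\label{sec:semigroup}

\subsection{General framework}
Let $\Sigma=\R^d$ and $\mathcal V=\{u\in L^2\,\vert\,\nabla u\in L^p\}$. The operator $A$ in $L^2$ consists of all pairs $(u,w)\in\mathcal V\times L^2$ such that
\[
  \int_{\R^d}a(x,\nabla u)\cdot\nabla\varphi\,\td x=\int_{\R^d}w\,\varphi\,\td x
  \qquad\text{for all $\varphi\in\mathcal V$.}
\]
We recall some standard facts~\cite{BC91,CH,Lions}. The operator $A$ is $m$-completely accretive, its domain is dense, and $A0=0$. The semigroup $\{T_t\}_{t\ge0}$ generated by $-A$ is order-preserving and contractive in every $L^r$-norm. For $u_0\in L^2$, the function $T_tu_0$ is a weak solution of~\eqref{eq:LL-pde} with $f=0$. For $1\le r<\infty$, the semigroup extends by continuity from $L^1\cap L^\infty$ to $L^r$. It then gives the mild solutions of~\eqref{eq:cauchy} for the closure of the part of $A$ in $L^r$. A mild solution is \emph{strong} on $(0,\infty)$ if and only if it is locally absolutely continuous and a.e. differentiable there, with values in $L^r$ \cite[Theorem~7.1]{BCP}.

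We also need the intrinsic Harnack inequality. It is due to DiBenedetto, Gianazza and Vespri for $p>2$~\cite{DGV08} and for $p<2$~\cite{DGV10}; for $p=2$ see~\cite{AS}. On the whole space it takes the following form.

\begin{proposition}[\cite{AS,DGV08,DGV10}]\label{prop:harnack}
Let $p>2d/(d+1)$. There are $c_1,c_2\in(0,1]$ and $c_3\ge1$ such that every continuous weak solution $v\ge0$ of~\eqref{eq:LL-pde} in $\R^d\times(0,\infty)$ with $f=0$ satisfies
\[
  v(y,t)\le c_3\,v(x,t+\tau)
\]
whenever $v(y,t)>0$, $0<\tau\le c_1t$ and $\abs{x-y}^p\le c_2\,v(y,t)^{p-2}\,\tau$.
\end{proposition}

\subsection{The regularizing effect above the critical exponent}
We write $u_0^\pm=\max\{\pm u_0,0\}$.

\begin{theorem}\label{thm:pointwise}
Let $p>2d/(d+1)$, $1\le r<\infty$ and $u_0\in L^r(\R^d)$. Then the mild solution $u(t)=T_tu_0$ is a strong solution on $(0,\infty)$, and
\begin{equation}\label{eq:pointwise}
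  \abs{\partial_tu}\le\frac Ct\,\Big[T_{2t}u_0^+-T_{2t}(-u_0^-)\Big]\qquad\text{a.e. in $\R^d\times(0,\infty)$,}
\end{equation}
with $C=C(d,p,\Lambda)$. In particular, for every $1\le\tilde r\le\infty$,
\[
  \Big\lVert\frac{\td u}{\td t}(t)\Big\rVert_{\tilde r}\le2C\,\frac{\norm{u_0}_{\tilde r}}t
  \qquad\text{for a.e. $t>0$.}
\]
\end{theorem}

\begin{proof}
Put $v_+(t)=T_tu_0^+$, $v_-(t)=-T_t(-u_0^-)$ and $W=v_++v_-$. Then $-v_-\le u\le v_+$. Assume first that $u_0\in L^1\cap L^\infty$. Then $v_+$ and $v_-$ are nonnegative continuous weak solutions, for the fields $a(x,\xi)$ and $-a(x,-\xi)$ respectively. Let $v$ be either of them.

Fix $(x,t)$ and put $\tau=c_1t/2$. For $t'\in[t/2,t]$, we apply Proposition~\ref{prop:harnack} once to pass from $(y,t')$ to $(x,t'+\tau)$, and then at most $3/c_1$ more times at the point $x$ to reach the time $2t$. This gives a constant $K$ such that
\begin{equation}\label{eq:chain-harnack}
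  v(y,t')\le K\,W(x,2t)\qquad\text{if $v(y,t')>0$ and $\abs{x-y}^p\le c_2\,v(y,t')^{p-2}\tau$.}
\end{equation}
Let $M>K\,W(x,2t)$ and $\rho^p=c_2M^{p-2}\tau$. By~\eqref{eq:chain-harnack}, $v(x,t')<M$, and $v(\cdot,t')$ does not take the value $M$ in $B_\rho(x)$. By continuity, $v<M$ in $B_\rho(x)\times[t/2,t]$. So $\abs u<M$ in this cylinder. We apply~\eqref{eq:local} and let $M$ decrease to $K\,W(x,2t)$. This yields
\begin{equation}\label{eq:quotients}
  \frac{\abs{u(x,t)-u(x,t-h)}}h\le\frac Ct\,W(x,2t)\qquad\text{for $0<h<t/2$.}
\end{equation}

Both sides of~\eqref{eq:quotients} depend continuously on $u_0$ in $L^r$. So it holds almost everywhere for every $u_0\in L^r$. Letting $h\to0$, we get
\[
  \Big\lvert\iint u\,\partial_t\varphi\,\td x\,\td t\Big\rvert\le\iint\frac Ct\,W(x,2t)\,\abs\varphi\,\td x\,\td t
  \qquad\text{for all $\varphi\in C_c^\infty(\R^d\times(0,\infty))$.}
\]
Hence the distribution $\partial_tu$ is a function and satisfies~\eqref{eq:pointwise}. Since $\norm{W(2t)}_{\tilde r}\le2\norm{u_0}_{\tilde r}$, the norm estimates follow. In particular, $\partial_tu$ is locally Bochner integrable with values in $L^r$, and $u$ is its primitive. Thus $u$ is locally absolutely continuous and a.e. differentiable in $L^r$, also for $r=1$.
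\end{proof}

\subsection{Failure at the critical exponent}
If $1<p<2d/(d+1)$, then \eqref{eq:pointwise} fails already for the $p$-Laplacian. Indeed, there are nontrivial nonnegative solutions with a finite extinction time $T$ \cite[Chapter~VII]{DiB}, and \eqref{eq:pointwise} would force them to vanish at time $T/2$. At the critical exponent, the $p$-Laplacian still satisfies~\eqref{eq:BC} in $L^1$. Our next theorem shows that this is due to its exact homogeneity.

\begin{theorem}\label{thm:counter}
Let $d\ge2$ and $p=2d/(d+1)$. There are a field $a$, elliptic with growth $r^{p-1}$, and a constant $c>0$ with the following property. For every $\varepsilon>0$, there are $0<h<\varepsilon t$ and a compactly supported Lipschitz function $u_0\ge0$ such that
\[
  \norm{T_{t+h}u_0-T_tu_0}_1\ge c\,\norm{u_0}_1>0 .
\]
In particular, \eqref{eq:BC} fails in $L^1$, and~\eqref{eq:pointwise} fails, for every constant $C$.
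\end{theorem}

\begin{proof}
Let $\alpha(r)$ be equal to $r^{p-1}$ on $[0,1]$, to $r$ on $[1,3]$, and to $3^{2-p}r^{p-1}$ on $[3,\infty)$. Define
\[
  a(x,\xi)=\abs x^{1-d}\,\alpha\big(\abs x^{d+1}\abs\xi\big)\,\frac\xi{\abs\xi}.
\]
Since $(d+1)(p-1)=d-1$, the matrix $D_\xi a$ is symmetric with eigenvalues comparable to $\abs\xi^{p-2}$, uniformly in $x$. Integration along segments gives~\eqref{eq:structure}.

We construct an approximate solution in the variable $y=\log\abs x$. For $0<k\le1$, the function
\[
  J(y,t)=2+e^{-k^2t}\sin\big(k(y-d\,t)\big)
\]
takes values in $[1,3]$ and solves $J_t=J_{yy}-d\,J_y$. Let $\mathcal K\varphi(y)=\int_0^\infty e^{-d\sigma}\varphi(y+\sigma)\,\td\sigma$. This operator inverts $d-\partial_y$, so $\mathcal KJ_t=-J_y$. For $L\ge2\pi/k$, let $\chi$ be the continuous function equal to $1$ on $[0,L]$, equal to $0$ outside $[-1,L+1]$, and affine in between. Put
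\[
  U(x,t)=\int_{\log\abs x}^\infty e^{-d\,y}\chi(y)J(y,t)\,\td y=\abs x^{-d}\,\mathcal K(\chi J)(\log\abs x,t).
\]
Then $U(\cdot,t)$ is nonnegative, Lipschitz and compactly supported, and $\norm{U(0)}_1\le CL$. Moreover, $a(x,\nabla U)=-\alpha(\chi J)\,x/\abs x^d$. Therefore
\[
  \partial_tU-\dv a(x,\nabla U)=\abs x^{-d}E,\qquad E=\mathcal K(\chi J_t)+\partial_y\,\alpha(\chi J).
\]
On $(0,L)$ we have $\alpha(\chi J)=J$, so $E=\mathcal K((\chi-1)J_t)$ and $\abs E\le Ce^{-d(L-y)}$. On the two transition intervals, $\abs E\le C\chi^{p-2}$, which is integrable. Finally, $\abs E\le Ce^{d\,y}$ for $y<-1$, and $E=0$ for $y>L+1$. So the $L^1(\R^d)$-norm of $\abs x^{-d}E$ is bounded independently of $k$, $L$ and $t$. With $u_0=U(0)$, the $L^1$-contraction principle gives
\[
  \norm{T_tu_0-U(t)}_1\le Ct\qquad\text{for all $t\ge0$.}
\]

Now let $t=k^{-2}$ and $h=\pi/(dk)$, with $k$ so small that $h<\min\{\varepsilon,1\}\,t$. For a constant $y_0$,
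\[
  \mathcal KJ=\frac2d+\frac{e^{-k^2t}}{\sqrt{d^2+k^2}}\,\sin\big(k(y-y_0-d\,t)\big),
\]
and the sine changes sign when $t$ is replaced by $t+h$. Also $\int_0^L\abs{\mathcal K(\chi J)-\mathcal KJ}\,\td y\le C$. Hence $\norm{U(t+h)-U(t)}_1\ge cL-C$, and so
\[
  \norm{T_{t+h}u_0-T_tu_0}_1\ge cL-Ct .
\]
Since $\norm{u_0}_1\le CL$, it remains to choose $L$ large compared with $t$.
\end{proof}

\begin{remark}[{\bfseries Open problems}]\label{rem:open}
We do not know whether~\eqref{eq:BC} can fail in $L^1$ for every $1<p<2d/(d+1)$. Nor do we know whether~\eqref{eq:local} holds for the total variation flow, where $p=1$. Our proof does not extend to that case. Every function $u=\varphi(t)$ with $\abs{\varphi'}\le d$ solves this flow in $B_1$, with flux $\varphi'(t)\,x/d$, so rapid oscillations in time need not be damped.
\end{remark}

\section{Application}\label{sec:application}

\subsection{Time regularity of the fractional $p$-Laplace flow}
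Let $0<s<1$ and $1<p<\infty$. We use the notion of local weak solution from~\cite{Li}, and consider solutions in $Q_4$ such that
\begin{equation}\label{eq:tail}
  \abs u\le M\ \text{ in $Q_4$},\qquad
  \int_{\R^d}\frac{\abs{u(y,t)}^{p-1}}{1+\abs y^{d+sp}}\,\td y\le M\ \text{ for a.e. $t\in(-4,0)$.}
\end{equation}
By the H\"older and energy estimates of Liao \cite[Theorem~1.1 and Corollary~2.1]{Li}, such a solution of $\partial_tu+(-\Delta_p)^su=0$ satisfies~\eqref{eq:hyp-u} in the setting (N), with $g=r^{p-1}$ and with $\gamma,H$ depending only on $d,s,p,M$. The same holds if $\abs{x-y}^{-d-sp}$ is replaced by a comparable measurable kernel $K(x,y,t)=K(y,x,t)$. The constants then also depend on the comparability constants.

\begin{theorem}\label{thm:frac}
Let $0<s<1$ and $1<p<\infty$. Every local weak solution of $\partial_tu+(-\Delta_p)^su=0$ in $Q_4$ with~\eqref{eq:tail} satisfies
\[
  \norm{\partial_tu}_{L^\infty(Q_{1/2})}\le C(d,s,p,M).
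\]
\end{theorem}

\begin{proof}
Let $j(r)=\abs r^{p-2}r$. The function $u$ solves~\eqref{eq:pde} in the setting (N), with $a=\frac12j$ and
\[
  f(x,t)=-\int_{\R^d\setminus B_2}\frac{j(u(x,t)-u(y,t))}{\abs{x-y}^{d+sp}}\,\td y .
\]
For $x\in B_1$ and $y\notin B_2$, the kernel and its gradient in $x$ are bounded by $C\abs y^{-d-sp}$. For $\abs r,\abs{r'}\le M$ and $\eta\in\R$,
\[
  \abs{j(r-\eta)-j(r'-\eta)}\le C\,(1+\abs\eta^{p-1})\,\abs{r-r'}^\theta .
\]
By~\eqref{eq:tail} and~\eqref{eq:hyp-u}, $f$ is therefore bounded and $\gamma\theta$-H\"older continuous in $x$, uniformly for almost all $t$. So Theorem~\ref{thm:main} applies with $f_1=0$ and $f_2=f$.
\end{proof}

Under the hypothesis~\eqref{eq:tail}, Lipschitz continuity in time cannot be improved; see \cite[Remark~1.3]{BLS}.

For global solutions, we can again dispense with homogeneity and with regularity of the kernel. Let $a:\R^d\times\R^d\times\R\to\R$ be elliptic with growth $r^{p-1}$ and satisfy $a(y,x,-\xi)=-a(x,y,\xi)$. Put
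\[
  Au(x)=\mathrm{PV}\int_{\R^d}a\big(x,y,\D u(x,y)\big)\,\frac{\td y}{\abs{x-y}^{d+s}} .
\]

\begin{corollary}
Every bounded weak solution of $\partial_tu+Au=0$ in $\R^d\times(0,T]$ satisfies
\[
  \norm{\partial_tu(t)}_\infty\le C(d,s,p,\Lambda)\,\frac{\norm u_\infty}t\qquad\text{for a.e. $t\in(0,T)$.}
\]
\end{corollary}

\begin{proof}
Fix $(x_0,t_0)$, and let $M=\norm u_\infty>0$, $\tau=t_0/4$ and $\rho^{sp}=M^{p-2}\tau$. The function $M^{-1}u(x_0+\rho x,t_0+\tau t)$ solves an equation of the same class. So we may assume that $u$ is a solution in $\R^d\times(-4,0]$ with $\abs u\le1$, and we have to bound $\partial_tu$ in $Q_{1/2}$.

The quotient $a(x,y,\D u)/j(\D u)$, taken to be $1$ where $\D u=0$, is symmetric in $(x,y)$ and lies in $[\Lambda^{-1},\Lambda]$. Thus Liao's estimates hold around every point of $\R^d$, and $u$ is uniformly H\"older continuous in $\R^d\times(-2,0]$. By~\eqref{eq:a-holder},
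\[
  \abs{a(x,y,\D u(t))-a(x,y,\D u(t'))}\le C\,\abs{t-t'}^{\gamma\theta}\,\abs{x-y}^{-s(p-1)} .
\]
Hence $f_1=-\int_{\R^d\setminus B_2}a(x,y,\D u)\abs{x-y}^{-d-s}\,\td y$ is bounded in $Q_1$ and H\"older continuous in time. Now apply Theorem~\ref{thm:main} with the field $\frac12a$ and with $f_2=0$.
\end{proof}

\subsection{Time regularity of the double phase flow}
Our last example is a sum of two operators with different orders of homogeneity.

\begin{corollary}
Let $d\ge2$, $0<\alpha\le1$, $2\le p<q\le p+\alpha$, and let $b\ge0$ be bounded and $\alpha$-H\"older continuous on an open set $\Sigma\subseteq\R^d$. Then every bounded weak solution $u\in C((0,T);L^2(\Sigma))\cap L^q(0,T;W^{1,q}(\Sigma))$ of
\[
  \partial_tu-\dv\big(\abs{\nabla u}^{p-2}\nabla u+b(x)\abs{\nabla u}^{q-2}\nabla u\big)=0
\]
has a locally bounded time derivative.
\end{corollary}

\begin{proof}
The field is elliptic with growth $g(x,r)=r^{p-1}+b(x)r^{q-1}$. By a theorem of Kim, Moring and S\"arki\"o \cite[Theorem~1.1]{KMS}, such solutions are locally H\"older continuous. So the claim follows from Theorem~\ref{thm:main} and Remark~\ref{rem:test}, after mapping a small cylinder onto $Q_2$.
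\end{proof}

\end{document}
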